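\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{result}{Result}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\fro}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{\bf Exact Graph Matching by Convex-to-Concave Relaxation:\\ A Landscape with One Stationary Point}
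\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convex-to-concave path following is a standard heuristic for graph matching. It minimizes $\fro{AX-XB}^2-\eta\fro{X}^2$ over doubly stochastic matrices while $\eta$ increases. The intermediate programs are nonconvex, and it has been unknown whether the method recovers a planted matching under noise. We prove that it does for Gaussian Wigner graphs on $n$ vertices with noise level $\sigma\le n^{-1/4-\epsilon}$. For a range of $\eta$ that includes $n^{-1/4}$, the planted permutation is the only stationary point, so the Frank--Wolfe algorithm recovers it exactly from every initialization. The same holds for worst-case symmetric perturbations of comparable size. The best published guarantee for the convex endpoint gives almost exact recovery for $\sigma=o(n^{-1/2}/\log^4n)$. Our main tool is a no-gaps delocalization theorem for commutators: a traceless matrix that nearly commutes with a Gaussian Wigner matrix cannot be small on any dense set of entries.
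\end{abstract}

\noindent{\it Keywords:} Birkhoff polytope, Frank--Wolfe algorithm, graph matching, no-gaps delocalization, nonconvex optimization

\section{Introduction}\label{sec:intro}

\subsection{Background}

Graph matching asks for the vertex correspondence that best aligns two networks. It arises in de-anonymization, computational biology and computer vision. Given weighted adjacency matrices $A$ and $B$, one minimizes $\fro{A\Pi-\Pi B}$ over permutation matrices $\Pi$. This quadratic assignment problem is NP-hard in the worst case.

A common remedy replaces the permutation matrices by their convex hull, the Birkhoff polytope (Aflalo et al., 2015). The resulting convex program typically has a fractional solution (Lyzinski et al., 2016). Zaslavskiy et al.\ (2009) therefore proposed to deform the convex objective gradually into a concave one and to track a local minimizer until it reaches a vertex. The GNCCP method of Liu and Qiao (2014) and the DS++ method of Dym et al.\ (2017) carry out the deformation by subtracting a growing multiple of $\fro{X}^2$. These methods work well in experiments. However, convexity is lost almost as soon as the deformation begins, and the tracked point could be spurious.

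\subsection{Overview}

This paper addresses the question of whether convex-to-concave path following recovers a planted matching from noisy data. We answer it affirmatively for Gaussian Wigner graphs with noise level up to $n^{-1/4-\epsilon}$, by showing that the path crosses a range of parameters where no spurious stationary point exists. The guarantee has the following features:
\begin{enumerate}[(a),noitemsep]
\item It needs no seeds and no warm start. Any solver that finds a stationary point finds the planted permutation itself.
\item It covers approximate stationary points, and hence yields exact recovery after polynomially many Frank--Wolfe iterations.
\item It holds simultaneously for all symmetric perturbations $E$ with $\|E\|_2\fro{E}\le n^{-\epsilon}$, even those chosen after seeing $A$.
\item For noise as large as $n^{-\epsilon}$, it still shows that every stationary point is either the planted permutation or has very small Frobenius norm. Success can then be certified from the data.
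\end{enumerate}

The reason is as follows. The Hessian of the objective has many negative directions, namely the matrices that nearly intertwine $A$ and $B$. We show that, apart from the planted direction, such matrices are spread over almost all entries. At a stationary point other than the planted one, the nonnegativity constraints have large multipliers on a dense set of entries, so they block all of these directions. The planted direction is not blocked, and the objective decreases along it.

\subsection{Related work}

The closest results concern the convex endpoint $\eta=0$. Araya and Tyagi (2024) proved exact recovery in the noiseless case. Varma et al.\ (2025) proved almost exact recovery for $\sigma\le n^{-1-\epsilon}$, and showed that the minimizer is far from the planted permutation when $\sigma\ge n^{-1/2+\epsilon}$. Massouli\'e et al.\ (2026) extended almost exact recovery to $\sigma=o(n^{-1/2}/\log^4n)$ and pointed out that larger noise appears to require different techniques. Our result applies beyond $n^{-1/2}$ and gives exact recovery.

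Less is known about nonconvex relaxations. Lyzinski et al.\ (2016) showed that the \emph{global} optimizer of an indefinite relaxation is correct for correlated Bernoulli graphs. Maron and Lipman (2018) gave conditions under which local minimizers are permutations, without identifying which ones. Araya et al.\ (2024) analyzed the projected power method from a seed. We know of no earlier recovery guarantee under noise for convex-to-concave path following.

Algorithms of other types tolerate more noise. Degree profiles (Ding et al., 2021) and the spectral method GRAMPA (Fan et al., 2023) succeed for $\sigma\lesssim1/\log n$, and Ding and Li (2022) handle any constant correlation. Our contribution concerns the doubly stochastic programs used in practice and does not improve this frontier.

We borrow three ideas. Splitting the commutator into a narrow spectral band and its complement, and testing against spectrally localized pieces of the all-ones matrix, both come from Fan et al.\ (2023) and Massouli\'e et al.\ (2026). No-gaps delocalization was introduced for eigenvectors by Rudelson and Vershynin (2016), and the combination of small-ball bounds with nets is standard in that literature. We need a version for matrices of every rank.

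\subsection{Organization}

Section~\ref{sec:model} describes the model, and Section~\ref{sec:method} defines the relaxation and the algorithms. Section~\ref{sec:main} states the main results. Section~\ref{sec:discussion} discusses their limits. All proofs are in the Supplementary Material.

\medskip\noindent\textbf{Notations:}
Let $[n]=\{1,\ldots,n\}$, let $\one$ be the all-ones vector, and let $J=\one\one\T/n$. For matrices, $\ip{X}{Y}=\tr(X\T Y)$ and $[X,Y]=XY-YX$. The norms $\|\cdot\|_2$ and $\fro{\cdot}$ are the spectral and Frobenius norms, while $\|X\|_1=\sum_{i,j}|X_{ij}|$ and $\|X\|_{\max}=\max_{i,j}|X_{ij}|$. The $r$th largest singular value is $s_r(X)$. For $N\subset[n]^2$, $X_N$ agrees with $X$ on $N$ and vanishes elsewhere. The set of $n\times n$ doubly stochastic matrices is $\cB_n$. The letter $C$ denotes absolute constants that may vary between lines. An event holds with probability approaching one (w.p.a.1) if its probability tends to $1$ as $n\to\infty$.

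\section{Perturbed Wigner Matching Models}\label{sec:model}

Let $A$ be drawn from the Gaussian orthogonal ensemble (GOE). Thus $A$ is symmetric, and its entries on and above the diagonal are independent, with $A_{ij}\sim\mathrm N(0,1/n)$ for $i<j$ and $A_{ii}\sim\mathrm N(0,2/n)$. We observe $A$ and
\begin{equation}\label{eq:model}
B=\Pi_0\T(A+E)\Pi_0,
\end{equation}
where $\Pi_0$ is an unknown permutation matrix and $E$ is an unknown symmetric matrix. Both may depend on $A$. The goal is to recover $\Pi_0$.

\begin{example}[Gaussian Wigner model]\label{ex:gauss}
Let $E=\sigma Z$, where $Z$ is an independent GOE matrix. This is the model of Fan et al.\ (2023), Varma et al.\ (2025) and Massouli\'e et al.\ (2026). Here $\|E\|_2\le3\sigma$ and $\fro{E}\le2\sigma\sqrt n$ w.p.a.1.
\end{example}

\begin{example}[Worst-case perturbation]\label{ex:adv}
An adversary inspects $A$ and chooses a symmetric $E$ of rank at most $r$ with $\|E\|_2\le n^{-\epsilon}r^{-1/4}$. Then $\|E\|_2\fro{E}\le n^{-2\epsilon}$. The choice $r=n$ allows every perturbation of spectral norm at most $n^{-1/4-\epsilon}$.
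\end{example}

\section{Convex-to-Concave Matching Framework}\label{sec:method}

\subsection{The regularized criterion}

For $\eta\in\R$, consider
\begin{equation}\label{eq:f}
f_\eta(X)=\frac12\fro{AX-XB}^2-\frac\eta2\fro{X}^2,\qquad X\in\cB_n.
\end{equation}
All permutation matrices have the same Frobenius norm, so every $f_\eta$ is a relaxation of the same matching problem. We measure stationarity by the Frank--Wolfe gap
\[
g_\eta(X)=\max_{X'\in\cB_n}\ip{\nabla f_\eta(X)}{X-X'}\ge0,
\]
and call $X$ \emph{stationary} if $g_\eta(X)=0$. Every local minimizer is stationary.

\subsection{Two algorithms}

\noindent\textbf{Frank--Wolfe.} Fix $\eta$ and any $X_0\in\cB_n$. At step $t$, find a permutation matrix $P_t$ minimizing $\ip{\nabla f_\eta(X_t)}{P}$, which is a linear assignment problem. Let $X_{t+1}$ minimize $f_\eta$ on the segment from $X_t$ to $P_t$.

\medskip\noindent\textbf{Path following.} Fix a schedule $\eta_1<\cdots<\eta_S$. At stage $s$, compute a stationary point of $f_{\eta_s}$ with a local solver started at the output of the previous stage. We only require that the solver does not move when it is started at a stationary point. Up to a reparametrization of $\eta$, this is the scheme of Liu and Qiao (2014) and Dym et al.\ (2017) applied to the least-squares criterion.

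\section{Main Results}\label{sec:main}

\subsection{Stationary points of the criterion}

Fix $\epsilon\in(0,1/4]$. The first assumption specifies the range of the regularization parameter, and the second bounds the noise.

\begin{assumption}[Regularization]\label{as:eta}
$\eta>0$ and $200\|E\|_2\le\eta\le n^{-\epsilon}$.
\end{assumption}

\begin{assumption}[Noise level]\label{as:noise}
$\|E\|_2\fro{E}\le n^{-\epsilon}$.
\end{assumption}

\begin{theorem}[Unique stationary point]\label{thm:main}
W.p.a.1 over $A$, the following holds simultaneously for all $(\Pi_0,E,\eta)$ satisfying Assumptions~\ref{as:eta} and~\ref{as:noise}. The matrix $\Pi_0$ is the only stationary point of $f_\eta$ on $\cB_n$. Moreover, every $X\in\cB_n$ with $g_\eta(X)\le\min\{\eta,n^{-1/2}\}$ satisfies
\begin{equation}\label{eq:errorbound}
\|X-\Pi_0\|_1\le16\,g_\eta(X)/\eta.
\end{equation}
\end{theorem}

In Example~\ref{ex:gauss} with $\sigma\le n^{-1/4-\epsilon}$, both assumptions hold w.p.a.1 for every positive $\eta\in[600\sigma,n^{-\epsilon}]$. In particular, one can take $\eta=n^{-1/4}$ without knowing $\sigma$.

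\begin{remark}
Some restriction on $\eta$ is needed at both ends. For $\eta=0$ and $\sigma\ge n^{-1/2+\epsilon}$, the minimizer is far from $\Pi_0$ (Varma et al., 2025). For $\eta>98$, all $n!$ permutation matrices are strict local minimizers whenever $\|A\|_2+\|B\|_2\le7$. Indeed, the least-squares part of the gradient at a permutation matrix $P$ then has entries bounded by $49$, so $\ip{\nabla f_\eta(P)}{X-P}\ge(\eta/2-49)\|X-P\|_1$ on $\cB_n$.
\end{remark}

Without Assumption~\ref{as:noise} we do not exclude spurious stationary points, but we show that they are easy to recognize.

\begin{theorem}[Dichotomy at larger noise]\label{thm:dich}
W.p.a.1 over $A$, the following holds simultaneously for all $(\Pi_0,E,\eta)$ satisfying Assumption~\ref{as:eta}. Every $X\in\cB_n$ with $g_\eta(X)\le\min\{\eta,n^{-1/2}\}$ satisfies either \eqref{eq:errorbound} or
\[
\fro{X}\le n^{\epsilon}\quad\text{and}\quad\ip{X}{\Pi_0}\le C\fro{E}/\eta+n^{\epsilon}.
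\]
\end{theorem}

Thus a stationary point with $\fro{X}>n^\epsilon$ equals $\Pi_0$. For comparison, $\fro{\Pi_0}=\sqrt n$.

\subsection{Exact recovery by local search}

\begin{corollary}\label{cor:alg}
W.p.a.1 over $A$, the following hold for all $(\Pi_0,E)$ satisfying Assumption~\ref{as:noise}.
\begin{enumerate}[(a),noitemsep]
\item If $\eta$ satisfies Assumption~\ref{as:eta}, then the Frank--Wolfe iterates converge to $\Pi_0$ from every initialization. If also $\eta\ge20n^{-1/2}$, then some $t\le4900n^3$ has $g_\eta(X_t)\le n^{-1/2}$, and rounding each entry of any such iterate to the nearest integer gives $\Pi_0$.
\item Path following returns $\Pi_0$ whenever its schedule contains at least one value satisfying Assumption~\ref{as:eta}.
\end{enumerate}
\end{corollary}

\subsection{No-gaps delocalization for commutators}

The proofs rest on the following property of $A$.

\begin{theorem}[No gaps]\label{thm:nogaps}
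Fix $\beta\in(0,1/100]$. W.p.a.1, for every $D\in\R^{n\times n}$ with $\tr D=0$ and every $N\subset[n]^2$ with $|N|\ge n^{2-\beta^2}$,
\begin{equation}\label{eq:nogaps}
\fro{D}\le n^{23\beta}\left(\fro{[A,D]}+\frac1n\|D_N\|_1\right).
\end{equation}
\end{theorem}

The trace condition is necessary, because the identity commutes with $A$ and vanishes off the diagonal. Uniformity in $N$ is essential, because we apply the theorem to a set of active constraints.

Theorem~\ref{thm:nogaps} also answers a question of Massouli\'e et al.\ (2026). In Example~\ref{ex:gauss}, let $\widehat X$ minimize $f_0$ over the simplex $\{X\ge0:\one\T X\one=n\}$. They proved that $\ip{\widehat X}{\Pi_0}\ge(1-o(1))n$ w.p.a.1 when $\sigma=o(n^{-1/2}/\log^{5.5}n)$, and left open whether this can be strengthened to a Frobenius-norm bound.

\begin{corollary}\label{cor:simplex}
If $\sigma=o(n^{-1/2}/\log^{5.5}n)$, then $\fro{\widehat X-\Pi_0}^2=o(n)$ w.p.a.1.
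\end{corollary}

\section{Discussion}\label{sec:discussion}

We have shown that a small concave regularization turns the Birkhoff relaxation into a nonconvex program whose only stationary point is the planted matching. This gives an exact recovery guarantee for path following and for local search from any start.

The result does not reach the constant noise levels at which doubly stochastic relaxations succeed in simulations. Assumption~\ref{as:noise} is used only to bound one inner product, $\ip{E}{\cL D}$ in \eqref{eq:key}, and we bound it deterministically. For independent Gaussian noise we expect this term to be much smaller, but we have not proved it. We do not know whether the exponent $1/4$ is sharp for worst-case perturbations.

Two other extensions remain open. The proof of Theorem~\ref{thm:nogaps} uses the orthogonal invariance of $A$, so Erd\H{o}s--R\'enyi graphs need a new argument. Also, the original algorithm of Zaslavskiy et al.\ (2009) uses a concave term built from graph Laplacians, which our analysis does not cover.

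\clearpage
\begin{center}{\Large\bf Supplementary Material}\end{center}
\appendix

Throughout, $n$ is sufficiently large in terms of the fixed parameters $\epsilon$ and $\beta$.

\section{Technical preparations}

\subsection{Some preliminary results}

\begin{result}[Standard tail bounds]\label{res:tails}
We use the following; see Vershynin (2012) for (i), Boucheron et al.\ (2013) for (ii) and (iii), and Theorem 1.1 of Tropp (2012) for (iv).
\begin{enumerate}[(i),noitemsep]
\item If $G$ is a $p\times q$ standard Gaussian matrix with $p\le q$, then its $p$ singular values lie within $\sqrt p+x$ of $\sqrt q$ with probability at least $1-2e^{-x^2/2}$.
\item A $K$-Lipschitz function of a standard Gaussian vector exceeds its mean by $x$ with probability at most $e^{-x^2/(2K^2)}$.
\item $\prob(\chi_R^2\le uR)\le(eu)^{R/2}$ for $u<1$, and $\prob\{\mathrm{Bin}(m,q)\ge x\}\le(emq/x)^x$ for $x>mq$. If $y$ is uniform on the unit sphere of $\R^d$ and $\|v\|_2\le1$, then $\prob(|v\T y|\ge x)\le2e^{-dx^2/2}$.
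\item If $M_b$ are independent positive semidefinite $d\times d$ matrices with $\|M_b\|_2\le K$ and $\|\sum_b\E M_b\|_2\le\mu$, then $\prob(\|\sum_bM_b\|_2\ge x)\le d(e\mu/x)^{x/K}$ for $x\ge e\mu$.
\end{enumerate}
\end{result}

\begin{result}[Spectrum of $A$]\label{res:goe}
Write $A=U\,\mathrm{diag}(\lambda_1,\ldots,\lambda_n)U\T$ with $\lambda_1\le\cdots\le\lambda_n$, where $U=[u_1,\ldots,u_n]$ is Haar distributed. W.p.a.1,
\begin{equation}\label{eq:goe}
\|A\|_2\le3,\qquad\max_a(u_a\T\one)^2\le4\log n,
\end{equation}
and, for all $D\in\R^{n\times n}$ and all real $h\ge\sqrt n$,
\begin{equation}\label{eq:band}
\sum_{|a-b|>h}(U\T DU)_{ab}^2\le(n/h)^2\fro{[A,D]}^2.
\end{equation}
To see this, recall the rigidity theorem of Erd\H{o}s et al.\ (2012, Theorem 2.2). It implies that w.p.a.1 every $\lambda_a$ is within $n^{-3/5}$ of the $(a/n)$-quantile of the semicircle law on $[-2,2]$. This gives $\|A\|_2\le3$. The semicircle density is at most $1/\pi$, so $|\lambda_a-\lambda_b|\ge|a-b|/n$ whenever $|a-b|\ge\sqrt n$. Then \eqref{eq:band} follows from $\fro{[A,D]}^2=\sum_{a,b}(\lambda_a-\lambda_b)^2(U\T DU)_{ab}^2$. The second bound in \eqref{eq:goe} follows from Result~\ref{res:tails}(iii) and a union bound.
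\end{result}

\subsection{A test matrix}

\begin{lemma}\label{lem:T}
Let $q\in[n]$ be deterministic. W.p.a.1 there is a symmetric matrix $T$ with
\[
T\one=\one,\qquad\fro{T}\le\sqrt q,\qquad\fro{[A,T]}\le6/\sqrt q,\qquad\|T\|_{\max}\le20q(\log n)/n.
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:T}]
Divide $[-3,3]$ into $q$ intervals of equal length, and let $P_b$ be the spectral projection of $A$ onto the $b$th interval. Put $z_b=P_b\one/\|P_b\one\|_2$, with $z_b=0$ if $P_b\one=0$, and let $T=\sum_bz_bz_b\T$. When $\|A\|_2\le3$, we have $T\one=\sum_bP_b\one=\one$, and clearly $\fro{T}\le\sqrt q$.

The matrices $[A,z_bz_b\T]$ are mutually orthogonal. Subtracting the midpoint of the $b$th interval from $A$ shows that each has Frobenius norm at most $6/q$. Hence $\fro{[A,T]}\le6/\sqrt q$.

The law of $z_b$ is invariant under orthogonal maps that fix $\one$. Its component orthogonal to $\one$ therefore has a uniformly distributed direction in $\one^\perp$, and its component along $\one$ has entries at most $n^{-1/2}$ in absolute value. By Result~\ref{res:tails}(iii) and a union bound, w.p.a.1 every entry of every $z_b$ has square at most $20(\log n)/n$. This gives the last bound.
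\end{proof}

\section{Proof of Theorem \ref{thm:nogaps}}

Set
\[
\delta=n^{-\beta^2},\qquad m=\lfloor n^{1-2\beta}\rfloor,\qquad k=\lfloor n^{1-15\beta}\rfloor,\qquad\ell=\lceil n^{10\beta}\rceil.
\]
Fix a partition of $[n]$ into blocks of size at most $k$, and let $\cD$ be the space of $n\times n$ matrices that are block diagonal for this partition. We first show that $UDU\T$ has few small entries for every traceless $D\in\cD$. We then reduce the theorem to this case.

\subsection{Two Gaussian estimates}

\begin{lemma}\label{lem:upper}
Let $G$ be a $2m\times n$ standard Gaussian matrix. With probability at least $1-n^{-11}$,
\[
\fro{GDG\T-(\tr D)I}\le20m\sqrt{\log n}\,\fro{D}\qquad\text{for all }D\in\cD.
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:upper}]
Put $p=2m$. Let $G_b$ consist of the $k_b\le k$ columns of $G$ in block $b$, and define the linear map $\cH_b(D_b)=G_bD_bG_b\T-(\tr D_b)I_p$. The map in the lemma sends $D$ to $\sum_b\cH_b(D_b)$. Its squared operator norm is $\|\sum_b\cH_b\cH_b^*\|_2$, and the summands are independent positive semidefinite operators on $\R^{p\times p}$.

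For $F\in\R^{p\times p}$, we have $\cH_b^*(F)=G_b\T FG_b-(\tr F)I_{k_b}$. Its off-diagonal entries have second moment $\fro{F}^2$, and its diagonal entries have second moment at most $2\fro{F}^2$. Hence
\[
\Big\|\sum_b\E\,\cH_b\cH_b^*\Big\|_2\le2\sum_bk_b^2\le2nk\le p^2.
\]
By Result~\ref{res:tails}(i), all $\|G_b\|_2\le3\sqrt p$ except with probability $2ne^{-p/2}$. If $\|G_b\|_2\le3\sqrt p$, then $\cH_b$ has norm at most $9p+\sqrt{kp}\le10p$. Multiply the $b$th summand by the indicator of this event, and apply Result~\ref{res:tails}(iv) with $d=p^2$, $K=100p^2$, $\mu=p^2$ and $x=100p^2\log n$. The resulting probability is at most $p^2\{e/(100\log n)\}^{\log n}\le n^{-12}$.
\end{proof}

\begin{lemma}\label{lem:smallball}
Let $G_1,G_2$ be independent $m\times n$ standard Gaussian matrices. Fix $D_0\in\R^{n\times n}$ and $R\in[n]$ with $a_0:=\sqrt R\,s_R(D_0)>0$. The probability that $\|G_2\|_2\le3\sqrt n$ and that more than $\delta m^2/8$ entries of $G_1D_0G_2\T$ have absolute value at most $8\delta^4a_0$ is at most $2\exp(-Rn^{1-4.5\beta})$.
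\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:smallball}]
Let $D_0=P\Sigma Q\T$ be a singular value decomposition. The rows of $G_1P\Sigma$ are independent $\mathrm N(0,\Sigma^2)$ vectors, and the first $R$ diagonal entries of $\Sigma^2$ are at least $a_0^2/R$. We may therefore write, jointly in distribution with $G_2$,
\[
G_1D_0G_2\T=\frac{a_0}{\sqrt R}\,G'V\T+Y.
\]
Here $V$ consists of the first $R$ columns of $G_2Q$, and $G'$ is an $m\times R$ standard Gaussian matrix independent of $(G_2,Y)$.

The rows $v_j$ of $V$ are independent standard Gaussian vectors in $\R^R$. Call $j$ bad if $\|v_j\|_2^2\le\delta^4R$. By Result~\ref{res:tails}(iii), this has probability at most $(e\delta^4)^{R/2}\le\delta^{3R/2}$. The probability of at least $\delta m/20$ bad indices is then at most
\[
(20e\,\delta^{3R/2-1})^{\delta m/20}\le(20e\,\delta^{1/2})^{R\delta m/20}\le e^{-R\delta m/20}\le\exp(-Rn^{1-4.5\beta}).
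\]

Now condition on $(G_2,Y)$, with $\|G_2\|_2\le3\sqrt n$ and fewer than $\delta m/20$ bad indices. Put $t_0=\delta^4a_0$. Let $\psi:\R\to[0,1]$ be $(1/t_0)$-Lipschitz, equal to $1$ on $[-8t_0,8t_0]$, and zero outside $[-9t_0,9t_0]$. Let $\Psi(G')$ be the sum of $\psi$ over the entries of $a_0R^{-1/2}G'V\T+Y$.

An entry in a column that is not bad is Gaussian with standard deviation at least $a_0\delta^2$. It lies in $[-9t_0,9t_0]$ with probability at most $8\delta^2$. Thus
\[
\E\Psi\le m^2(\delta/20+8\delta^2)\le\delta m^2/16.
\]
The Lipschitz constant of $\Psi$ in Frobenius norm is at most
\[
\frac m{t_0}\cdot\frac{a_0}{\sqrt R}\,\|V\|_2\le\frac{3m\sqrt n}{\delta^4\sqrt R}.
\]
By Result~\ref{res:tails}(ii),
\[
\prob(\Psi>\delta m^2/8)\le\exp\left(-\frac{\delta^{10}m^2R}{4608\,n}\right)\le\exp(-Rn^{1-4.5\beta}),
\]
where we used $10\beta^2\le\beta/10$. Since $\Psi$ dominates the number of small entries, the lemma follows.
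\end{proof}

\subsection{A uniform bound for block diagonal matrices}

\begin{lemma}\label{lem:haar}
Let $I_1,I_2\subset[n]$ be disjoint sets of size $m$. With probability at least $1-n^{-10}$, the following holds for every $D\in\cD$ with $\tr D=0$ and $\fro{D}=1$. At most $3\delta m^2/8$ entries of the $I_1\times I_2$ submatrix of $nUDU\T$ have absolute value at most $n^{-\beta}$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:haar}]
$\blacksquare$ \textbf{The good event.} The rows of $U$ indexed by $I_1\cup I_2$ are distributed as $(GG\T)^{-1/2}G$, where $G$ stacks two independent $m\times n$ standard Gaussian matrices $G_1$ and $G_2$. We use this representation and put $W=(GG\T/n)^{-1/2}$. By Result~\ref{res:tails}(i), except with probability $2e^{-m}$,
\begin{equation}\label{eq:W}
\|G\|_2\le3\sqrt n,\qquad\|W-I\|_2\le C\sqrt{m/n}.
\end{equation}

For $R\in[n]$, consider the matrices in $\cD$ with rank at most $R\ell$ and Frobenius norm at most $1$. Singular vectors of a block diagonal matrix can be chosen inside single blocks. Each such matrix is therefore a sum of $\min\{R\ell,n\}$ terms $xy\T$, where $x$ and $y$ have norm at most $1$ and are supported on one block. Approximating each $x$ and $y$ within $n^{-5}$ gives a deterministic $n^{-3}$-net $\mathcal N_R$ in Frobenius norm, with
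\[
|\mathcal N_R|\le\{n(3n^5)^{2k}\}^{R\ell}\le\exp(13kR\ell\log n)\le\exp(Rn^{1-4.5\beta}/2).
\]
Apply Lemma~\ref{lem:smallball} to every $R\in[n]$ and every $D_0\in\mathcal N_R$ with $s_R(D_0)>0$. By a union bound, with probability at least $1-n^{-10}$, none of these exceptional events occurs, and both \eqref{eq:W} and the conclusion of Lemma~\ref{lem:upper} hold. We work on this event.

\medskip\noindent$\blacksquare$ \textbf{Choice of a rank.} Let $D$ be as in the statement, and write $s_r=s_r(D)$. Choose $R\in[n]$ maximizing $R^{1+\beta}s_R^2$, and put $a=\sqrt R\,s_R$. Then $s_r^2\le a^2R^\beta r^{-1-\beta}$ for all $r$. Summing over all $r$, and then over $r>R\ell$, gives
\begin{equation}\label{eq:scale}
a^2\ge\frac\beta2\,n^{-\beta},\qquad\sum_{r>R\ell}s_r^2\le\frac{a^2\ell^{-\beta}}\beta\le\frac{a^2\delta^{10}}\beta.
\end{equation}
Write $D=D_{\rm lo}+D_{\rm hi}$, where $D_{\rm lo}$ contains the leading $R\ell$ terms of a singular value decomposition that respects the blocks. Both summands belong to $\cD$. Choose $D_0\in\mathcal N_R$ within $n^{-3}$ of $D_{\rm lo}$. By Weyl's inequality and \eqref{eq:scale}, $a_0=\sqrt R\,s_R(D_0)\ge a/2$. Finally put $t=\delta^4a$, so that $n^{-\beta}\le t\le2\delta^4a_0$.

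\medskip\noindent$\blacksquare$ \textbf{Counting small entries.} The submatrix of interest is the upper right block of $WGDG\T W$. Write it as $G_1D_0G_2\T+M_1+M_2+M_3$, where
\[
M_1=G_1(D_{\rm lo}-D_0)G_2\T,\qquad M_2=G_1D_{\rm hi}G_2\T,
\]
and $M_3$ is the upper right block of $WGDG\T W-GDG\T$. We bound these three errors in turn.

First, $\|M_1\|_{\max}\le9n^{-2}\le t$. Second, $M_2$ is an off-diagonal block of $GD_{\rm hi}G\T-(\tr D_{\rm hi})I$. Lemma~\ref{lem:upper} and \eqref{eq:scale} give
\[
\fro{M_2}^2/t^2\le400m^2\delta^2(\log n)/\beta\le\delta m^2/8.
\]
Third, $\tr D=0$, so Lemma~\ref{lem:upper} gives $\fro{GDG\T}\le20m\sqrt{\log n}$. With \eqref{eq:W} and \eqref{eq:scale},
\[
\fro{M_3}^2/t^2\le\frac{C(m/n)m^2\log n}{\delta^8a^2}\le\frac C\beta\,m^2n^{-\beta+8\beta^2}\log n\le\delta m^2/8.
\]
Hence $M_2$ and $M_3$ each have at most $\delta m^2/8$ entries larger than $t$ in absolute value. At any other position where the submatrix is at most $t$ in absolute value, $G_1D_0G_2\T$ is at most $4t\le8\delta^4a_0$ in absolute value. On the good event there are at most $\delta m^2/8$ such positions. The total is at most $3\delta m^2/8$.
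\end{proof}

\subsection{Completion of the proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:nogaps}]
For $o\in\{0,\ldots,k-1\}$, partition the eigenvalue indices $a\in[n]$ according to the value of $\lfloor(a+o)/k\rfloor$, and let $\cD_o$ be the corresponding space of block diagonal matrices. Also fix $\lfloor n/m\rfloor$ disjoint groups of $m$ vertices. By a union bound, w.p.a.1 the conclusion of Lemma~\ref{lem:haar} holds for all $o$ and all ordered pairs of distinct groups. We assume this and \eqref{eq:band}.

Let $|N|\ge\delta n^2$, and let $D'\in U\cD_oU\T$ be traceless with $\fro{D'}=1$. At most $3nm\le\delta n^2/4$ positions are not covered by a pair of distinct groups. Among the covered positions, at most $3\delta n^2/8$ have $|D'_{ij}|\le n^{-1-\beta}$. So at least $\delta n^2/4$ positions of $N$ have $|D'_{ij}|>n^{-1-\beta}$. By homogeneity,
\begin{equation}\label{eq:blockgap}
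\fro{D'}\le n^{2\beta}\|D'_N\|_1/n\qquad\text{for all traceless }D'\in U\cD_oU\T.
\end{equation}

Now let $D$ be any traceless matrix. Write $D=D'_o+D''_o$, where $D'_o$ is the orthogonal projection of $D$ onto $U\cD_oU\T$. The projection preserves the trace. Two indices $a,b$ lie in different blocks for at most $|a-b|$ values of $o$. With $h=n^{1-20\beta}\ge\sqrt n$, \eqref{eq:band} gives
\[
\frac1k\sum_o\fro{D''_o}^2\le\frac hk\fro{D}^2+\frac{n^2}{h^2}\fro{[A,D]}^2.
\]
Hence some $o$ satisfies $\fro{D''_o}\le2n^{-2.5\beta}\fro{D}+n^{20\beta}\fro{[A,D]}$. Apply \eqref{eq:blockgap} to $D'_o$, and use $\|D''_o\|_1\le n\fro{D''_o}$, to obtain
\[
\fro{D}\le n^{2\beta}\frac{\|D_N\|_1}n+2n^{2\beta}\fro{D''_o}
\le n^{2\beta}\frac{\|D_N\|_1}n+4n^{-\beta/2}\fro{D}+2n^{22\beta}\fro{[A,D]}.
\]
Since $4n^{-\beta/2}\le1/2$, this implies \eqref{eq:nogaps}.
\end{proof}

\section{Proofs of the Remaining Main Results}

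\subsection{Setup}\label{sub:setup}

The change of variables $X\mapsto X\Pi_0\T$ reduces everything to $\Pi_0=I$ and $B=A+E$. Define
\[
\beta=\epsilon/100,\qquad\kappa=n^{\beta^2/100},\qquad\omega=n^{\epsilon/4},\qquad\nu=\|E\|_2,\qquad\phi=\fro{E}\le\nu\sqrt n.
\]
We repeatedly use that $\kappa$ dominates every power of $\log n$, that $\kappa^{100}=o(\omega)$, and that $200\nu\le\eta\le\omega^{-4}$.

We work on the event where Result~\ref{res:goe} holds, Lemma~\ref{lem:T} holds with $q=\lceil\kappa^{16}\rceil$, and Theorem~\ref{thm:nogaps} holds with each of the parameters $\beta$ and $\beta^2/2300$. This event depends only on $A$ and occurs w.p.a.1. The rest of the argument is deterministic.

Let $\cL X=AX-XB=[A,X]-XE$. This operator is self-adjoint, $\cL I=-E$, and $\cL$ has norm at most $7$ with respect to both $\fro{\cdot}$ and $\|\cdot\|_2$. Since $\fro{[A,D]}\le\fro{\cL D}+\nu\fro{D}$ and $\omega\nu\le1/2$, the two instances of Theorem~\ref{thm:nogaps} give, for all traceless $D$,
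\begin{align}
\fro{D}&\le2\kappa\big(\fro{\cL D}+\|D\|_1/n\big),\label{eq:coer}\\
\fro{D}&\le2\omega\big(\fro{\cL D}+\|D_N\|_1/n\big)\qquad\text{whenever }|N|\ge\kappa^{-100}n^2.\label{eq:rsc}
\end{align}

Fix $X\in\cB_n$ with $\xi:=g_\eta(X)\le\min\{\eta,n^{-1/2}\}$, and let $\Gamma=\nabla f_\eta(X)=\cL^2X-\eta X$. By definition,
\begin{equation}\label{eq:vi}
\ip{\Gamma}{X'-X}\ge-\xi\qquad\text{for all }X'\in\cB_n.
\end{equation}
Write
\[
X=\tau I+D,\qquad\tau=(\tr X)/n\in[0,1],\qquad w=\fro{\cL D}.
\]
Then $\tr D=0$ and $\|X-I\|_1=2n(1-\tau)$. Since $D=(X-I)+(1-\tau)I$, we have $\|D\|_1\le3n(1-\tau)$.

\subsection{Proof of Theorem \ref{thm:dich}}

\begin{proof}[\bf Proof of Theorem \ref{thm:dich}]
By \eqref{eq:coer}, $\fro{D}\le2\kappa\{w+3(1-\tau)\}$. Since $8\eta\kappa^2\le1/4$,
\begin{equation}\label{eq:etaD}
\eta\fro{D}^2\le\tfrac14w^2+72\eta\kappa^2(1-\tau)^2.
\end{equation}
Take $X'=I$ in \eqref{eq:vi}. We have $\cL X=-\tau E+\cL D$ and $\cL(I-X)=-(1-\tau)E-\cL D$, and also $\ip{X}{I-X}=\tau(1-\tau)n-\fro{D}^2$. Expanding gives
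\[
\tau(1-\tau)(\eta n-\phi^2)+w^2-\eta\fro{D}^2+(1-2\tau)\ip{E}{\cL D}\le\xi.
\]
Using $\phi^2\le\nu^2n\le\eta n/2$ and \eqref{eq:etaD}, we arrive at
\begin{equation}\label{eq:key}
\tfrac12\tau(1-\tau)\eta n+\tfrac34w^2+(1-2\tau)\ip{E}{\cL D}\le\xi+72\eta\kappa^2(1-\tau)^2.
\end{equation}

\medskip\noindent$\blacksquare$ \textbf{Case I: $\tau\ge1/2$.} The entries of $\cL E$ are bounded by $\|\cL E\|_2\le7\nu$. Hence
\[
|\ip{E}{\cL D}|=|\ip{\cL E}{D}|\le21\nu n(1-\tau)\le0.105\,\eta n(1-\tau).
\]
Now \eqref{eq:key} gives $(1-\tau)\eta n(0.25-0.105-72\kappa^2/n)\le\xi$. Thus $n(1-\tau)\le8\xi/\eta$, which is \eqref{eq:errorbound}.

\medskip\noindent$\blacksquare$ \textbf{Case II: $\tau<1/2$.} Take $X'=\tau I+D'$ in \eqref{eq:vi}, where $D'=(1-\tau)(\one\one\T-I)/(n-1)$. Here $\tr D'=0$, $\fro{D'}\le\sqrt2$ and $\fro{\cL D'}\le10$. The inequality reads
\[
\ip{-\tau E+\cL D}{\cL D'-\cL D}-\eta\ip{D}{D'-D}\ge-\xi,
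\]
so
\[
w^2\le10w+\tau\phi(10+w)+\eta\fro{D}^2+2\eta\fro{D}+\xi.
\]
By \eqref{eq:etaD}, the last three terms sum to at most $w^2/2+1$. Therefore $w\le C(1+\tau\phi)$.

Insert $|\ip{E}{\cL D}|\le\phi w$ into \eqref{eq:key}, and use $\xi\le\eta$:
\[
\tfrac14\tau\eta n\le73\eta\kappa^2+C\phi+C\tau\phi^2.
\]
Since $\phi^2\le\eta^2n=o(\eta n)$, the last term can be absorbed on the left. We obtain
\[
\tr X=\tau n\le C(\kappa^2+\phi/\eta).
\]
As $\phi/\eta\le\sqrt n$, it follows that $\tau\sqrt n\le C$. Then $\tau\phi\le C$, $w\le C$ and $\fro{D}\le C\kappa$. In particular,
\begin{equation}\label{eq:size}
\fro{D}\le\fro{X}\le\kappa^2,\qquad\fro{\Gamma}\le50\fro{X}\le\kappa^3.
\end{equation}
Since $C\kappa^2\le n^\epsilon$, this is the second alternative of the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

It remains to rule out Case II under Assumption~\ref{as:noise}. Throughout this subsection we suppose that $\tau<1/2$, so \eqref{eq:size} holds. The first lemma shows that the term $w^2$ in \eqref{eq:key} is not too small. The other two lead to a bound on the term $\ip{E}{\cL D}$.

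\begin{lemma}\label{lem:residual}
We have $\fro{\cL D}\ge\kappa^{-7}$ and $\fro{\cL X}\ge\kappa^{-7}$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:residual}]
Put $\theta_a=(u_a\T\one)^2/n$, so that $\sum_a\theta_a=1$ and $(U\T JU)_{ab}^2=\theta_a\theta_b$. With $h=n\kappa^{-6}\ge\sqrt n$, \eqref{eq:goe} gives
\[
\sum_{|a-b|\le h}\theta_a\theta_b\le(2h+1)\max_a\theta_a\le12\kappa^{-6}\log n.
\]
Expand $\ip{J}{D}=1-\tau>1/2$ in the eigenbasis, and treat the ranges $|a-b|\le h$ and $|a-b|>h$ separately. By the Cauchy--Schwarz inequality, \eqref{eq:band} and \eqref{eq:size},
\[
\tfrac12\le\kappa^{-3}\sqrt{12\log n}\;\fro{D}+\kappa^6\fro{[A,D]}\le\tfrac14+\kappa^6\fro{[A,D]}.
\]
Thus $\fro{[A,X]}=\fro{[A,D]}\ge\kappa^{-6}/4$. Both claims follow, since $\fro{DE}$ and $\fro{XE}$ are at most $\nu\kappa^2=o(\kappa^{-6})$.
\end{proof}

By linear programming duality for $\min_{X'\in\cB_n}\ip{\Gamma}{X'}$, there are vectors $y,y'\in\R^n$ such that
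\begin{equation}\label{eq:slack}
\Lambda:=\Gamma-y\one\T-\one y'{}\T\ge0\ \text{ entrywise},\qquad\ip{\Lambda}{X}=\xi.
\end{equation}

\begin{lemma}\label{lem:active}
The set $N=\{(i,j):\Lambda_{ij}\ge\kappa^{-33}/n\}$ satisfies $|N|\ge\kappa^{-100}n^2$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:active}]
The matrix $T$ of Lemma~\ref{lem:T} satisfies
\[
\fro{T}\le2\kappa^8,\qquad\|T\|_{\max}\le\kappa^{17}/n,\qquad\fro{\cL T}\le6\kappa^{-8}+2\nu\kappa^8\le\kappa^{-7}/4.
\]
By Lemma~\ref{lem:residual} and \eqref{eq:size},
\[
\ip{\Gamma}{X-T}=\ip{\cL X}{\cL X-\cL T}-\eta\ip{X}{X-T}\ge\tfrac34\kappa^{-14}-3\eta\kappa^{10}\ge\tfrac12\kappa^{-14}.
\]
Let $\Gamma^\circ=(I-J)\Gamma(I-J)$. The matrices $X-T$ and $J-X$ have zero row and column sums, so $\Gamma$ and $\Gamma^\circ$ have the same inner products with them. Taking $X'=J$ in \eqref{eq:vi}, and noting that $\ip{\Gamma^\circ}{J}=0$, gives $\ip{\Gamma^\circ}{X}\le\xi$. Therefore
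\[
-\ip{\Gamma^\circ}{T}\ge\kappa^{-14}/2-\xi\ge\kappa^{-14}/4,
\]
and the bound on $\|T\|_{\max}$ yields
\begin{equation}\label{eq:l1low}
\|\Gamma^\circ\|_1\ge n\kappa^{-32}.
\end{equation}

For an upper bound, let $i,i',j,j'$ be independent and uniform on $[n]$, and put
\[
\zeta=\Gamma_{ij}-\Gamma_{i'j}-\Gamma_{ij'}+\Gamma_{i'j'}=\Lambda_{ij}-\Lambda_{i'j}-\Lambda_{ij'}+\Lambda_{i'j'}.
\]
Then $\E(\zeta\mid i,j)=\Gamma^\circ_{ij}$ and $(\E\zeta^2)^{1/2}\le4\fro{\Gamma}/n\le4\kappa^3/n$. If none of the four positions is in $N$, then $|\zeta|\le2\kappa^{-33}/n$. The opposite event has probability at most $4\rho$, where $\rho=|N|/n^2$. By the Cauchy--Schwarz inequality,
\[
\|\Gamma^\circ\|_1\le n^2\,\E|\zeta|\le2n\kappa^{-33}+8n\kappa^3\sqrt\rho.
\]
Comparing with \eqref{eq:l1low} gives $\sqrt\rho\ge\kappa^{-35}/16$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:sym}
The matrix $\Delta=X\T-X$ satisfies $\fro{\Delta}\le C(\omega^2\kappa^2\nu+\omega\sqrt\xi)$.
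\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:sym}]
Let $S=(X+X\T)/2$, so that $X=S-\Delta/2$ and $\fro{S}\le\kappa^2$. The matrix $\Delta$ is antisymmetric and has zero row and column sums. By \eqref{eq:slack},
\[
\ip{\Lambda}{X\T}-\xi=\ip{\Gamma}{\Delta}=\ip{\cL S}{\cL\Delta}-\tfrac12\fro{\cL\Delta}^2+\tfrac\eta2\fro{\Delta}^2.
\]
Since $[A,S]$ is antisymmetric and $[A,\Delta]$ is symmetric, they are orthogonal. Hence
\[
\ip{\cL S}{\cL\Delta}=-\ip{[A,S]}{\Delta E}-\ip{SE}{\cL\Delta}\le13\nu\kappa^2\fro{\Delta}.
\]
Define $Q=\ip{\Lambda}{X\T}+\ip{\Lambda}{X}+\tfrac12\fro{\cL\Delta}^2$, a sum of three nonnegative terms. The last two displays give
\begin{equation}\label{eq:Qup}
Q\le2\xi+13\nu\kappa^2\fro{\Delta}+\tfrac\eta2\fro{\Delta}^2.
\end{equation}

On the other hand, $|\Delta_{ij}|\le X_{ji}+X_{ij}$, so the set $N$ of Lemma~\ref{lem:active} satisfies $\|\Delta_N\|_1/n\le\kappa^{33}Q$. As $\tr\Delta=0$, \eqref{eq:rsc} gives
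\[
\fro{\Delta}\le2\omega\big(\sqrt{2Q}+\kappa^{33}Q\big).
\]
If the first term in parentheses is the larger one, then $\fro{\Delta}^2\le32\omega^2Q$. Otherwise, using $\fro{\Delta}\le2\kappa^2$, we get $\fro{\Delta}^2\le8\omega\kappa^{35}Q\le32\omega^2Q$. In either case, \eqref{eq:Qup} implies
\[
\fro{\Delta}^2\le64\omega^2\xi+416\omega^2\kappa^2\nu\fro{\Delta}+16\omega^2\eta\fro{\Delta}^2.
\]
Since $16\omega^2\eta\le1/2$, the last term can be absorbed, and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Suppose that Case II occurs. The symmetric part of $D$ has an antisymmetric commutator with $A$, which is orthogonal to the symmetric matrix $E$. The antisymmetric part of $D$ is $-\Delta/2$. Therefore
\[
|\ip{E}{\cL D}|\le\tfrac12|\ip{E}{[A,\Delta]}|+|\ip{E}{DE}|\le3\phi\fro{\Delta}+\nu\phi\kappa^2.
\]
Assumption~\ref{as:noise} says that $\nu\phi\le\omega^{-4}$. It also gives $\phi^2\le\sqrt n\,\nu\phi\le\sqrt n\,\omega^{-4}$, so $\phi\sqrt\xi\le\omega^{-2}$. By Lemma~\ref{lem:sym},
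\[
|\ip{E}{\cL D}|\le C(\omega^2\kappa^2\nu\phi+\omega\phi\sqrt\xi)\le C\kappa^2/\omega.
\]
Combining this with \eqref{eq:key} and Lemma~\ref{lem:residual},
\[
\tfrac34\kappa^{-14}\le C\kappa^2/\omega+n^{-1/2}+72\eta\kappa^2=o(\kappa^{-14}),
\]
a contradiction. Hence Case I occurs, and \eqref{eq:errorbound} holds. Taking $\xi=0$ shows that no point other than $I$ is stationary.

Finally, $\nabla f_\eta(I)=-\cL E-\eta I$. For every $X'\in\cB_n$,
\begin{equation}\label{eq:Istat}
\ip{\nabla f_\eta(I)}{X'-I}\ge(\eta/2-7\nu)\|X'-I\|_1.
\end{equation}
So $I$ is stationary for every $\eta\ge14\nu$.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor:alg} and \ref{cor:simplex}}

\begin{proof}[\bf Proof of Corollary \ref{cor:alg}]
For (a), we use the standard nonconvex Frank--Wolfe estimate (Lacoste-Julien, 2016). Put $g_t=g_\eta(X_t)$. Since $\fro{P_t-X_t}^2\le2n$, for $\gamma\in[0,1]$ we have
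\[
f_\eta\{X_t+\gamma(P_t-X_t)\}\le f_\eta(X_t)-\gamma g_t+49n\gamma^2.
\]
Also $g_t\le50\sqrt n\sqrt{2n}\le98n$, so $\gamma=g_t/(98n)$ is admissible. Each step therefore decreases $f_\eta$ by at least $g_t^2/(196n)$. The values of $f_\eta$ on $\cB_n$ lie in an interval of length $25n$, and hence $\sum_tg_t^2\le4900n^2$.

It follows that $g_t\to0$, and \eqref{eq:errorbound} gives $X_t\to\Pi_0$. It also follows that $g_t\le n^{-1/2}$ for some $t\le4900n^3$. If $\eta\ge20n^{-1/2}$, then any such iterate has $\|X_t-\Pi_0\|_1\le4/5$. The entries of $X_t-\Pi_0$ sum to zero, so each is at most $2/5$ in absolute value, and rounding gives $\Pi_0$.

For (b), Theorem~\ref{thm:main} shows that a stage whose parameter satisfies Assumption~\ref{as:eta} returns $\Pi_0$. By \eqref{eq:Istat}, $\Pi_0$ is stationary at all later stages, so the solver stays there.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:simplex}]
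Take $\Pi_0=I$ and write $\widehat X=\tau I+D$ with $\tr D=0$. Then $\tau\in[0,1]$ and $\|D\|_1\le2n$. By the trace bound of Massouli\'e et al.\ (2026) stated before the corollary, $\tau=1-o(1)$ w.p.a.1.

Optimality gives $\fro{\cL\widehat X}\le\fro{\cL I}\le\nu\sqrt n$, where $\nu=\|E\|_2=o(n^{-1/2})$ w.p.a.1. Hence
\[
\fro{[A,D]}=\fro{[A,\widehat X]}\le2\nu\sqrt n+\nu\fro{D}\le1+\nu\fro{D}.
\]
Theorem~\ref{thm:nogaps} with $\beta=1/100$ and $N=[n]^2$ gives $\fro{D}\le n^{0.23}(3+\nu\fro{D})$, so $\fro{D}\le6n^{0.23}$. Therefore $\fro{\widehat X-I}^2=(1-\tau)^2n+\fro{D}^2=o(n)$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aflalo, Y., Bronstein, A., and Kimmel, R. (2015). On convex relaxation of graph isomorphism. \emph{Proceedings of the National Academy of Sciences}, 112, 2942--2947.

Araya, E., Braun, G., and Tyagi, H. (2024). Seeded graph matching for the correlated Gaussian Wigner model via the projected power method. \emph{Journal of Machine Learning Research}, 25.

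Araya, E. and Tyagi, H. (2024). Graph matching via convex relaxation to the simplex. \emph{Foundations of Data Science}.

Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

Ding, J. and Li, Z. (2022). A polynomial time iterative algorithm for matching Gaussian matrices with non-vanishing correlation. arXiv:2212.13677.

Ding, J., Ma, Z., Wu, Y., and Xu, J. (2021). Efficient random graph matching via degree profiles. \emph{Probability Theory and Related Fields}, 179, 29--115.

Dym, N., Maron, H., and Lipman, Y. (2017). DS++: a flexible, scalable and provably tight relaxation for matching problems. \emph{ACM Transactions on Graphics}, 36.

Erd\H{o}s, L., Yau, H.-T., and Yin, J. (2012). Rigidity of eigenvalues of generalized Wigner matrices. \emph{Advances in Mathematics}, 229, 1435--1515.

Fan, Z., Mao, C., Wu, Y., and Xu, J. (2023). Spectral graph matching and regularized quadratic relaxations I. \emph{Foundations of Computational Mathematics}, 23. arXiv:1907.08880.

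Lacoste-Julien, S. (2016). Convergence rate of Frank--Wolfe for non-convex objectives. arXiv:1607.00345.

Liu, Z.-Y. and Qiao, H. (2014). GNCCP: graduated nonconvexity and concavity procedure. \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, 36, 1258--1267.

Lyzinski, V., Fishkind, D. E., Fiori, M., Vogelstein, J. T., Priebe, C. E., and Sapiro, G. (2016). Graph matching: relax at your own risk. \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, 38, 60--73.

Maron, H. and Lipman, Y. (2018). (Probably) concave graph matching. arXiv:1807.09722.

Massouli\'e, L., Varma, S. M., Vassaux, L., and Waldspurger, I. (2026). Phase transition in convex relaxations for graph alignment. arXiv:2606.15581.

Rudelson, M. and Vershynin, R. (2016). No-gaps delocalization for general random matrices. \emph{Geometric and Functional Analysis}, 26, 1716--1776.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics}, 12, 389--434.

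Varma, S. M., Waldspurger, I., and Massouli\'e, L. (2025). Graph alignment via Birkhoff relaxation. arXiv:2503.05323.

Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing: Theory and Applications}. Cambridge University Press.

Zaslavskiy, M., Bach, F., and Vert, J.-P. (2009). A path following algorithm for the graph matching problem. \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, 31, 2227--2242.

\endgroup
\end{document}
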